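\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\title{Faster Agnostic Linear Classification in Fixed Dimension}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Faster Agnostic Linear Classification in Fixed Dimension}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{halfspaces, agnostic learning, discrepancy, statistical queries}

\usepackage{mathtools,amsmath,amsthm,amssymb,xspace}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\score}{\operatorname{score}}
\newcommand{\MaxH}{\textup{\textsc{MaxHalfspace}}\xspace}
\newcommand{\Learn}{\textup{\textsc{Learn}}}

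\begin{document}
\maketitle

\begin{abstract}
We study the time needed to learn a classifier whose error is within $\eps$ of the best halfspace in $\R^d$, for fixed $d$ and arbitrary labels. The best known bound is $\tilde O(1/\eps^d)$. It comes from maximizing halfspace discrepancy, for which it was recently shown to be conditionally optimal.
We show that the learning problem can be solved almost quadratically faster. For every $d\geq 3$ and every distribution, time $(1/\eps)^{(d+1)/2+o(1)}$ suffices, and the resulting decision tree classifies a point in time $O(\log(1/\eps))$. In $\R^3$ this is almost linear in the number of examples that any learner needs. We prove that $(d+1)/2$ is the exact exponent for statistical query algorithms.
For distributions of bounded density, including uniform and Gaussian, we go below this barrier and find a near-optimal halfspace in time $(1/\eps)^{O(d/\log d)}$. This answers a question of Ferreira Pinto Jr., Palit, and Raskhodnikova (SODA 2026). All three results are unconditional.
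\end{abstract}

\section{Introduction}\label{sec:intro}

\subparagraph{Linear Classification.}
Let $\Pi$ be an unknown distribution of labeled examples $(x,y)\in\R^d\times\{-1,+1\}$. Let $\H_d$ consist of the halfspaces $h_{w,\xi}=\{x\mid\langle w,x\rangle\geq\xi\}$. For $A\subseteq\R^d$ we write
\[
\mu(A)=\Pr[x\in A]\qquad\text{and}\qquad \nu(A)=\E[\,y\cdot\mathbf 1_A(x)\,].
\]
We identify a classifier with the set $F$ on which it predicts $+1$. Its misclassification probability is $\Pr[y=+1]-\nu(F)$, so a good classifier is one with large $\nu(F)$. There are two versions of the learning task:
\begin{itemize}
\item \emph{Agnostic learning:} given $\eps\in(0,1)$ and independent examples from $\Pi$, find with probability at least $2/3$ a classifier $F$ with $\nu(F)\geq\sup_{h\in\H_d}\nu(h)-\eps$.
\item \emph{Proper agnostic learning:} do the same with $F\in\H_d$.
\end{itemize}
Repetition and validation on fresh examples raise the success probability as usual. When $\Pi$ is uniform on given red and blue points, the proper version is the approximate maximum halfspace discrepancy problem, $\eps$-\MaxH.

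In fixed dimension, $\Theta(1/\eps^2)$ examples are necessary and sufficient for both versions~\cite{SB14}. The known running times are much larger. Applying the $\eps$-\MaxH algorithm of Matheny and Phillips~\cite{MP21} to a sample takes time $\tilde O(1/\eps^d)$. To our knowledge, no smaller exponent was known for any $d\geq3$, whether or not the learner is proper, cf.~\cite{EGR25,FPR26}.

\subparagraph{Known Barriers.}
Munteanu, Omlor, and Phillips~\cite{MOP26} proved that the exponent $d$ is optimal for $\eps$-\MaxH under the Affine Degeneracy conjecture in the real RAM model. They also reduced $(d+1)$-\textsc{Sum} to it, as did Ferreira Pinto Jr., Palit, and Raskhodnikova~\cite{FPR26}. These reductions concern algorithms that return a halfspace or the optimal value. They leave open whether the generalization guarantee, which motivates the problem, can be had for less.

A second barrier applies to \emph{statistical query} (SQ) algorithms~\cite{Kearns98}. We use the oracle $\mathrm{VSTAT}(n)$~\cite{FGRVX17}, which models averaging over $n$ examples. Given a function $\varphi(x,y)\in[0,1]$ with mean $p$, it may return any number within $\max\{1/n,\sqrt{p(1-p)/n}\}$ of $p$. An \emph{SQ learner} sees the labels only through this oracle, and we allow it unlabeled examples for free. Its \emph{cost} is the maximum of $n$ and the number of queries.

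An SQ lower bound of $(1/\eps)^{\Omega(d)}$ is proved in~\cite{FPR26} for estimating the error of the best halfspace when $x$ is Gaussian and $d$ is fixed. That paper asks whether this much time is really required, or whether an algorithm outside the SQ model can do better.

\subsection{Our Results}
Throughout, $d\geq2$ is fixed, hidden constants may depend on $d$, and algorithms run on a randomized real RAM. We put
\[
\beta_d=\max\{2,\,(d+1)/2\}.
\]
We give short statements here. The full statements and proofs are in \Cref{sec:formal}.

\subparagraph{Arbitrary Distributions.}
Our main result makes no assumption on the points or on the labels.

\begin{theorem}[informal version of \Cref{thm:main}]
Halfspaces in $\R^d$ can be agnostically learned in time $(1/\eps)^{\beta_d+o(1)}$. The classifier can be evaluated in time $O(\log(1/\eps))$.
\end{theorem}

This improves on $\tilde O(1/\eps^d)$ for every $d\geq3$. For $d=3$ the exponent drops from $3$ to $2$, which no algorithm can beat because of the sample complexity. If the Affine Degeneracy conjecture holds for randomized algorithms, then by~\cite{MOP26} the requirement to output a halfspace nearly squares the running time for large $d$.

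\subparagraph{Statistical Query Hardness.}
The learner can be run with statistical queries, and in that model its exponent is the right one in every dimension.

\begin{theorem}[informal version of \Cref{thm:sq}]
The optimal cost of an SQ learner for agnostically learning halfspaces in $\R^d$ is $(1/\eps)^{\beta_d+o(1)}$. The lower bound holds already when $x$ is uniform on $[0,1]^d$.
\end{theorem}

\subparagraph{Bounded Densities.}
If the points have a bounded density, then an algorithm that combines individual examples avoids both barriers. The labels remain arbitrary, and the density need not be known.

\begin{theorem}[informal version of \Cref{thm:smooth}]
There is an absolute constant $C$ such that, if $x$ is Gaussian or has bounded density on a cube, then halfspaces can be properly agnostically learned in time $O((1/\eps)^{Cd/\log d})$. The optimal error can be estimated within $\eps$ in the same time.
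\end{theorem}

Thus time $(1/\eps)^{\Omega(d)}$ is not required in the setting of~\cite{FPR26}. We have not optimized $C$, and this bound beats the first one only for large $d$. We do not know whether an exponent $o(d)$ is possible for all distributions, and we claim nothing for constant $\eps$ and growing $d$.

\subsubsection{Technical Overview}

\paragraph*{Learning under arbitrary distributions}
Fix a parameter $r$. We partition space into about $r^d$ cells of equal mass so that any hyperplane crosses about $r^{d-1}$ of them. Within each cell we compute about $r^d$ pairs of nested sets such that every halfspace lies between the two sets of some pair. The region between the two sets, which we call a \emph{gap}, holds a $1/r$ fraction of the cell. There are $r^{2d}$ gaps in total. Each halfspace is determined outside $r^{d-1}$ of them, and these have total mass $r^{-2}$. So inside a gap we face the same learning problem, with a relative error tolerance that is $r^2$ times larger.

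Recursing on all gaps gives $T(\eps)=r^{2d}\,T(r^2\eps)$, which is the old exponent $d$. But we do not need all the answers. A candidate's score is a sum over $r^{d-1}$ gaps, and there are only $r^{O(1)}$ candidates. We can therefore estimate all scores by sampling gaps at a rate of about $r^{-(d-1)}$. Afterwards we solve the remaining gaps of the winner alone. This suggests
\[
T(\eps)=r^{d+1}\,T(r^2\eps),
\]
with exponent $(d+1)/2$. The answers in different gaps need not come from one halfspace, which is why the learner is not proper.

Such a sparse sample gives only rough scores. To reach accuracy $\eps$, we write the value of a gap as a sum of geometrically decreasing increments. The large increments are cheap to compute, and we sample them at a higher rate. One difficulty is that a recursive call may do far better than every halfspace, so its value need not converge as the accuracy increases. We resolve this by clipping the increments.

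\paragraph*{The lower bound}
We bias the labels only near a hidden hyperplane, in a slab of width about $\eps$. There are about $\eps^{-d}$ such signals. They are almost orthogonal and have squared norm about $\eps$. Hence one query to $\mathrm{VSTAT}(n)$ detects only $O(\eps n)$ of them, and $n$ times the number of queries must be $\Omega(\eps^{-d-1})$.

\paragraph*{Learning under bounded densities}
The value $\nu(h_{w,\xi})$ depends only on the Fourier transform of $\nu$ along the line $\R w$. With a bounded density there are few large Fourier coefficients, and we find them by repeatedly subtracting examples that agree on a block of coordinates. Suppose that $w$ has distance $\rho$ from the directions of all large coefficients. Then, at a scale slightly below $\rho$, the objective is close to a polynomial of constant degree in $w$. Few such neighborhoods cover all directions, and we maximize one polynomial in each.

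\subsection{Implications Beyond Machine Learning}
\begin{itemize}
\item \textbf{Two-sample testing:} Given samples from distributions $\mu_R$ and $\mu_B$, we want to distinguish $\mu_R=\mu_B$ from $\sup_{h\in\H_d}|\mu_R(h)-\mu_B(h)|\geq\eps$. Let a fair label $y$ select the distribution, so that $\nu=(\mu_R-\mu_B)/2$. Run our learner with accuracy $\eps/4$ for both assignments of signs, and evaluate the two outputs on $O(1/\eps^2)$ fresh examples. In the first case every set has discrepancy $0$. In the second case one output has discrepancy at least $\eps/2$. The test takes time $(1/\eps)^{\beta_d+o(1)}$.
\item \textbf{Spatial scans over balls:} Balls in $\R^d$ lift to halfspaces in $\R^{d+1}$. So we can find a region whose discrepancy is at least that of the best ball minus $\eps$ in time $(1/\eps)^{(d+2)/2+o(1)}$. For disks in the plane the exponent is $2$, compared to $3$ for lifting and applying~\cite{MP21}. The reported region need not be a ball.
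\end{itemize}

\subsection{Additional Related Work}

\subparagraph{Maximum Discrepancy and Its Hardness.}
The exact problem on $n$ points can be solved in time $O(n^d)$~\cite{DEM96}. Eden, Glinskih, and Raskhodnikova~\cite{EGR25} study the running time of agnostic learners for polygons and convex sets in the plane. The $3$-\textsc{Sum} conjecture was recently refuted~\cite{AV26}, and so was the $k$-\textsc{Sum} conjecture for all odd $k$~\cite{CIMY26}. This removes the premise of the $k$-\textsc{Sum} bounds in~\cite{FPR26,MOP26} for even $d$. Our algorithms do not use these results.

\subparagraph{Learning in Growing Dimension.}
When $d$ grows, polynomial-time agnostic learning is ruled out under complexity assumptions~\cite{Daniely16,Tiegel23}. For Gaussian points there are learners based on polynomial regression~\cite{KKMS08,DKKTZ21}, whose exponent in $1/\eps$ is at least linear in $d$ when $d$ is fixed. Subexponential learners for functions of a few halfspaces are known for noise-free labels~\cite{APS26}. Like the learners in~\cite{SST12}, ours save time by drawing more examples than are statistically necessary.

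\subparagraph{Origins of the Techniques.}
Our partition follows Matou\v{s}ek's proof of the partition theorem~\cite{Mat92}, which uses the reweighting method of Chazelle and Welzl~\cite{CW89}. Approximating a boundary by adaptive trees is familiar from statistics~\cite{Donoho99,SN06}. Evaluating a tree of maxima and averages by sampling appears in~\cite{KMN02}, and sampling increments at different rates is the multilevel Monte Carlo method~\cite{Giles08}. The lower bound applies the standard orthogonality argument~\cite{BFJKMR94,FGRVX17} to functions that are essentially ridgelets~\cite{Candes99}. Eliminating blocks of coordinates is the idea of Blum, Kalai, and Wasserman~\cite{BKW03}, which was extended to agnostic learning of parities in~\cite{FGKP09,KMV08}.

\section{Improved Bounds for Agnostic Linear Classification}\label{sec:formal}

\subsection{Arbitrary Distributions}

\subsubsection{Preliminaries and Review of Geometric Tools}
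An \emph{$H$-region} is a union of faces, of any dimensions, of an arrangement of at most $H$ hyperplanes in $\R^d$. A hyperplane \emph{crosses} a convex set if it meets the set without containing it. Point sets are multisets, and we make no general position assumption. We use the following known results.

\begin{fact}[Cuttings~\cite{CF90,Chazelle93}; see~\cite{Mat92} for weights and lower-dimensional cells]\label{fact:cut}
There is a constant $c_0\geq1$ with the following property. Given $m$ weighted hyperplanes in $\R^d$ and $t\geq1$, one can cover $\R^d$ by at most $c_0t^d$ relatively open convex polyhedra, each defined by $O(1)$ linear constraints and each crossed by at most a $1/t$ fraction of the total weight. This takes deterministic time $O((m+1)t^{d})$.
\end{fact}

\begin{fact}[Relative approximations~\cite{LLS01,HS11}]\label{fact:rel}
Consider a distribution, a family of sets of VC-dimension $V$, and $p,\rho,\delta\in(0,1]$. Draw at least $C'(V\log(2/p)+\log(1/\delta))/(\rho^2p)$ independent samples, where $C'$ is an absolute constant. With probability at least $1-\delta$, the empirical frequency of every set $A$ in the family is within $\rho\max\{\Pr[A],p\}$ of $\Pr[A]$.
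\end{fact}

\begin{fact}[Point location~\cite{DL76}]\label{fact:loc}
An arrangement of $H\geq2$ hyperplanes in $\R^d$ can be preprocessed in time $H^{O(1)}$ so that the face containing a query point is found in time $O(\log H)$.
\end{fact}

The $H$-regions induce at most $m^{O(H)}2^{O(H^d)}$ subsets on $m\geq 2$ points, so their VC-dimension is $H^{O(1)}$. Our first lemma is the dual form of Fact~\ref{fact:cut}.

\begin{lemma}\label{lem:bracket}
Given $m$ points in $\R^d$ and $r\geq2$, one can compute in time $(m+1)r^{O(1)}$ a cover of $\R^{d+1}\setminus\{0\}$ by $O(r^d)$ cones, each defined by $O(1)$ linear constraints, and for each cone $\Delta$ two $O(1)$-regions $\Delta^-\subseteq\Delta^+$ such that
\begin{enumerate}
\item $\Delta^-\subseteq h_{w,\xi}\subseteq\Delta^+$ for all $(w,\xi)\in\Delta$, and
\item $\Delta^+\setminus\Delta^-$ contains at most $m/r$ of the points.
\end{enumerate}
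\end{lemma}
\begin{proof}
Every nonzero $(w,\xi)$ has a positive multiple in one of the $2(d+1)$ copies of $\R^d$ obtained by fixing one coordinate to $\pm1$. On each copy, a point $x$ defines the affine function $\ell_x(w,\xi)=\langle w,x\rangle-\xi$. Apply Fact~\ref{fact:cut} with $t=r$ to the zero sets of the nonconstant functions of the input points, and take the cones spanned by the resulting polyhedra.

Each cone $\Delta$ consists of the strictly positive combinations of $O(1)$ generators. Let $\Delta^-$ be the set of $x$ for which $\ell_x$ is nonnegative on all generators. Let $\Delta^+$ contain in addition the $x$ for which $\ell_x$ is positive on some generator. This gives the first claim. If $x\in\Delta^+\setminus\Delta^-$, then $\ell_x$ takes both signs on $\Delta$, so its zero set crosses the polyhedron. This gives the second claim.
\end{proof}

Excluding $(w,\xi)=0$ loses no halfspace, since $h_{0,0}=h_{0,-1}$. The next lemma contains all the geometry that the learner needs.

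\begin{lemma}\label{lem:dec}
There is a constant $c$, which we take to be a power of two, with the following property. Given a multiset $P$ of $m$ points in $\R^d$ and an integer $r\geq2$, one can compute in deterministic time $(m+1)r^{O(1)}$ a family $\G$ of at most $cr^{2d}$ sets, called \emph{gaps}, and a list of $r^{O(1)}$ \emph{profiles} $(I,S)$ with $I\subseteq\R^d$ and $S\subseteq\G$, such that
\begin{enumerate}
\item[(i)] each gap contains at most $cm/r^{d+1}$ points of $P$,
\item[(ii)] in each profile, $|S|\leq cr^{d-1}$, and $I$ and the members of $S$ are pairwise disjoint, and
\item[(iii)] each $h\in\H_d$ has a profile with $I\subseteq h\subseteq I\cup\bigcup_{G\in S}G$.
\end{enumerate}
All these sets are $r^{O(1)}$-regions, and membership can be tested in time $r^{O(1)}$.
\end{lemma}
\begin{proof}
If $m=0$, use the single profile $(\emptyset,\{\R^d\})$. Otherwise put $s=m/r^d$ and apply \Cref{lem:bracket} to $P$. We call the resulting cones \emph{global}, and we call the $O(r^d)$ hyperplanes that define their regions $\Delta^\pm$ \emph{test hyperplanes}. Each test hyperplane starts with weight $1$.

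\subparagraph*{The Partition.}
We construct cells $C_1,C_2,\ldots$ in order. Let $P_i$ consist of the points of $P$ outside $C_1,\ldots,C_{i-1}$. If $|P_i|<c_0s$, the rest of $\R^d$ becomes the last cell. Otherwise apply Fact~\ref{fact:cut} to the weighted test hyperplanes with $t_i=(|P_i|/(c_0s))^{1/d}$. There are at most $|P_i|/s$ polyhedra, so one of them, $\tau_i$, contains at least $s$ points of $P_i$.

Let $z$ be the $\lceil s\rceil$-th of these points in lexicographic order, found by linear-time selection. If $z$ has multiplicity at least $s$, put $C_i=\{z\}$. Otherwise let $C_i$ be the part of $\tau_i$ that is lexicographically at most $z$ and lies outside the earlier cells. In this case $C_i$ contains between $s$ and $2s$ points. In both cases, double the weight of each test hyperplane that crosses $\tau_i$.

This partitions $\R^d$ into at most $r^d+1$ cells. Step $i$ multiplies the total weight by at most $1+1/t_i$. The numbers $\lfloor|P_i|/s\rfloor$ are distinct integers in $[1,r^d]$, and hence
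\[
\sum_i\frac1{t_i}\leq\sum_{k=1}^{r^d}(c_0/k)^{1/d}=O(r^{d-1}).
\]
A test hyperplane that crosses $k$ of the $\tau_i$ ends with weight $2^k$. Comparing with the total weight gives $k=O(\log r+r^{d-1})=O(r^{d-1})$.

\subparagraph*{Bounding the Undecided Cells.}
Fix a global cone $\Delta$. Call a cell $C_i$ other than the last \emph{inside} if $\tau_i\subseteq\Delta^-$, and \emph{outside} if $\tau_i\cap\Delta^+=\emptyset$. All other cells are \emph{undecided}. The $O(1)$ test hyperplanes of $\Delta$ cross $O(r^{d-1})$ of the $\tau_i$. Any other $\tau_i$ lies in a single face of their arrangement. If its cell is undecided, then $C_i\subseteq\Delta^+\setminus\Delta^-$, and this can happen at most $(m/r)/s=r^{d-1}$ times. So $O(r^{d-1})$ cells are undecided.

\subparagraph*{The Gaps.}
For each cell $C$, apply \Cref{lem:bracket} to $P\cap C$. Each of the resulting \emph{local} cones $\Gamma$ gives a gap $C\cap(\Gamma^+\setminus\Gamma^-)$. There are $O(r^{2d})$ gaps. If $C$ was chosen as $\{z\}$, its gaps contain fewer than all copies of $z$, and therefore none. Every other cell has $O(s)$ points, so its gaps have $O(s/r)$ points. This proves (i).

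\subparagraph*{The Profiles.}
Form the arrangement in $\R^{d+1}$ of the $O(r^{2d})$ hyperplanes that define all global and local cones. It has $r^{O(1)}$ faces. For each face other than $\{0\}$, choose a global cone $\Delta$ containing it, and for each cell $C$ a local cone $\Gamma_C$ containing it. Let $I$ be the union of the inside cells and of the sets $C\cap\Gamma_C^-$ for undecided $C$. Let $S$ consist of the gaps $C\cap(\Gamma_C^+\setminus\Gamma_C^-)$ for undecided $C$. This profile satisfies (ii), and it satisfies (iii) for every halfspace whose parameters lie in the face.

The construction consists of $r^{O(1)}$ passes over $P$ and of operations on arrangements of $r^{O(1)}$ hyperplanes in fixed dimension. This gives the time bound.
\end{proof}

\subsubsection{Main Algorithm}

\begin{theorem}\label{thm:main}
For each fixed $d\geq2$, halfspaces in $\R^d$ can be agnostically learned under every distribution with time and sample size
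\[
(1/\eps)^{\beta_d}\cdot 2^{O(\sqrt{\log(1/\eps)\log\log(1/\eps)})}.
\]
The classifier has size $(1/\eps)^{(d-1)/2+o(1)}$ and can be evaluated in time $O(\log(1/\eps))$. The algorithm can also be run as an SQ learner whose cost obeys the displayed bound.
\end{theorem}

\begin{proof}
We may assume that $\eps$ is smaller than any given constant. Logarithms are binary. For $A\subseteq\R^d$ put $\opt(A)=\sup_{h\in\H_d}\nu(h\cap A)$, and note that $\opt(A)\leq\mu(A)$.

\subparagraph*{The Parameters.}
Let $c$ be as in \Cref{lem:dec}, let $c_1$ be a large constant, and set
\[
J=\lceil\log(1/\eps)\rceil,\quad r=2^{\lceil\sqrt{J\log J}\rceil},\quad b=cr^{d-1},\quad 2^\theta=\frac{r^2}{4c^2},\quad\lambda=c_1J^3.
\]
Then $\theta\geq4$ is an integer and $J\leq r$. Further set
\[
\beta=\max\Big\{2,\ \frac{\log(8\lambda Jr^{d+1})}{\theta-3}\Big\},\qquad M_k=\Big(\frac{4c}{r^{d+1}}\Big)^k,\qquad n_{k,j}=\Big\lceil\frac{\Lambda2^{\beta j}}{M_k}\Big\rceil,
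\]
where $\Lambda$ is a sufficiently large constant power of $r$. These choices give
\begin{equation}\label{eq:par}
bM_{k+1}=2^{-\theta}M_k\qquad\text{and}\qquad 2^{\beta(\theta-3)}\geq8\lambda Jr^{d+1}.
\end{equation}
Since $\theta=2\log r-O(1)$, we have $\beta\leq\beta_d+O(\log J/\log r)$. Therefore
\begin{equation}\label{eq:total}
2^{\beta J}\leq(1/\eps)^{\beta_d}\,r^{O(1)}.
\end{equation}
The algorithm draws $n=n_{0,J}$ examples. We write $\mu_{k,j}$ and $\nu_{k,j}$ for the empirical versions of $\mu$ and $\nu$ on the first $n_{k,j}$ of them.

\subparagraph*{The Construction.}
The procedure $\Learn(A,k,j)$ takes a region $A$, a depth $k\geq0$, and a precision $j\geq1$. It also receives the list $P$ of those among the first $n_{k,j}$ examples that lie in $A$. With $\alpha=2^{-j}M_k$, its goal is to return a set $F\subseteq A$ and a number $v$ such that
\begin{equation}\label{eq:goal}
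\opt(A)-\alpha\ \leq\ v\ \leq\ \nu(F).
\end{equation}
The learner outputs the set returned by $\Learn(\R^d,0,J)$, for which $\alpha\leq\eps$.

A call first applies \Cref{lem:dec} to the points of $P$ and sets $L=\max\{0,j-\theta+3\}$. Its \emph{potential children} are the calls $\Learn(A\cap G,k+1,\ell)$ for $G\in\G$ and $1\leq\ell\leq L$. By \eqref{eq:par} we have $n_{k+1,\ell}\leq n_{k,j}$, so their lists are obtained by filtering $P$. Each child is run only when its result is first needed, and the result is stored. Denote it by $(F_{G,\ell},v_{G,\ell})$, and put $(F_{G,0},v_{G,0})=(\emptyset,0)$. Starting from $u_{G,0}=0$, define the clipped increments
\[
\delta_{G,\ell}=\min\big\{2^{-\ell}M_{k+1},\ \max\{0,\ v_{G,\ell}-u_{G,\ell-1}\}\big\},\qquad u_{G,\ell}=u_{G,\ell-1}+\delta_{G,\ell}.
\]
Computing $\delta_{G,\ell}$ requires only the children for $G$ with precision at most $\ell$. The call continues as follows.
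\begin{enumerate}
\item For $\ell=1,\ldots,L$, put each gap into a set $\G_\ell$ independently with probability $p_\ell=\min\{1,\lambda4^{L-\ell}/b\}$. Compute $\delta_{G,\ell}$ for all $G\in\G_\ell$.
\item Find a profile $(I^*,S^*)$ that maximizes
\[
\score(I,S)=\nu_{k,j}(A\cap I)+\sum_{\ell=1}^L\frac1{p_\ell}\sum_{G\in S\cap\G_\ell}\delta_{G,\ell}.
\]
\item For each $G\in S^*$, obtain the results of all its children. Let $F_G$ be a set among $F_{G,0},\ldots,F_{G,L}$ with the largest value $v_{G,\ell}$.
\item Return $F=(A\cap I^*)\cup\bigcup_{G\in S^*}F_G$ and $v=\score(I^*,S^*)-\alpha/4$.
\end{enumerate}
For the analysis, consider the tree of all potential calls, whether or not they are run. It is determined by the examples. Each node has $r^{O(1)}$ children, and the depth is at most $J/(\theta-3)=O(J/\log r)$. So the tree has $2^{O(J)}$ nodes. We give each node its own independent random coins.

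\subparagraph*{Controlling the Examples.}
All sets $A$, $A\cap I$, and $A\cap G$ in this tree are $H$-regions for some $H=r^{O(1)}$ that does not depend on $\Lambda$. Apply Fact~\ref{fact:rel} to the sets $B\times\{+1\}$ and $B\times\{-1\}$, where $B$ ranges over all $H$-regions, with $p=M_k$ and $\rho=2^{-j}/(16r^{d+1})$. Since $\beta\geq2$, the size $n_{k,j}$ suffices when $\Lambda=r^{O(1)}$ is large enough. Take a union bound over the $O(J^2)$ pairs $k,j\leq J$ with $n_{k,j}\leq n$. With probability at least $0.95$, every $H$-region $B$ with $\mu(B)\leq M_k$ satisfies
\begin{equation}\label{eq:sample}
|\mu_{k,j}(B)-\mu(B)|,\ |\nu_{k,j}(B)-\nu(B)|\ \leq\ \frac{2^{-j}M_k}{8r^{d+1}}.
\end{equation}
Fix such examples. The bound is uniform, so it applies to regions that were computed from the examples.

We claim that $\mu(A)\leq M_k$ in every potential call. This holds at the root. If it holds in a call, then \eqref{eq:sample} gives $|P|\leq2M_kn_{k,j}$. By \Cref{lem:dec}(i) and \eqref{eq:sample}, each gap then satisfies
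\[
\mu(A\cap G)\leq\frac{2cM_k}{r^{d+1}}+\frac{M_k}{r^{d+1}}\leq M_{k+1}.
\]
This proves the claim. It also follows that in every call $|P|\leq2^{\beta j}r^{O(1)}$, and that $\nu_{k,j}(A\cap I)$ is within $\alpha/8$ of $\nu(A\cap I)$.

\subparagraph*{Controlling the Sampled Gaps.}
Fix a potential call with $L\geq1$, a profile $(I,S)$, and a level $\ell$. Condition on the coins of all proper descendants of the call. This fixes every $\delta_{G,\ell}$ and does not affect the distribution of $\G_\ell$. Consider the error
\[
X=\frac1{p_\ell}\sum_{G\in S\cap\G_\ell}\delta_{G,\ell}-\sum_{G\in S}\delta_{G,\ell}.
\]
It is zero if $p_\ell=1$. Otherwise put $D=2^{-\ell}M_{k+1}$. Then $X$ is a sum of at most $b$ independent centered terms, each of absolute value at most $D/p_\ell$ and variance at most $D^2/p_\ell$. By \eqref{eq:par}, the threshold $\tau=\alpha/(8L)$ equals $2^{\ell-L}bD/L$, which is at most $bD$. Bernstein's inequality gives
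\[
\Pr[|X|>\tau]\leq2\exp\Big(-\frac{p_\ell\tau^2}{3bD^2}\Big)=2\exp\Big(-\frac{\lambda}{3L^2}\Big)\leq2e^{-c_1J/3}.
\]
Also $\E|\G_\ell|\leq\lambda r^{d+1}4^{L-\ell}$, and by Chernoff's bound $|\G_\ell|$ exceeds twice this number with probability at most $e^{-\lambda/3}$. There are $2^{O(J)}$ choices of call, profile, and level, where the constant does not depend on $c_1$. So for large $c_1$, with probability at least $0.95$, all potential calls, profiles, and levels satisfy
\begin{equation}\label{eq:score}
\Big|\score(I,S)-\nu(A\cap I)-\sum_{G\in S}u_{G,L}\Big|\leq\frac\alpha4\qquad\text{and}\qquad|\G_\ell|\leq2\lambda r^{d+1}4^{L-\ell}.
\end{equation}
We assume this from now on.

\subparagraph*{Showing Correctness.}
We prove \eqref{eq:goal} for all potential calls by induction on $j$. We first check that for each gap $G$ and $0\leq\ell\leq L$,
\begin{equation}\label{eq:clip}
\opt(A\cap G)-2^{-\ell}M_{k+1}\ \leq\ u_{G,\ell}\ \leq\ \max_{0\leq i\leq\ell}v_{G,i}.
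\end{equation}
For $\ell=0$ this follows from $\mu(A\cap G)\leq M_{k+1}$. For $\ell\geq1$, the upper bound follows from $u_{G,\ell}\leq\max\{u_{G,\ell-1},v_{G,\ell}\}$. For the lower bound there are two cases. If $u_{G,\ell}\geq v_{G,\ell}$, it follows from \eqref{eq:goal} for the child. Otherwise $\delta_{G,\ell}=2^{-\ell}M_{k+1}$, and it follows from the bound for $\ell-1$.

The upper bound in \eqref{eq:clip} and the guarantee for the children give $\nu(F_G)\geq u_{G,L}$. The pieces of $F$ are disjoint, so \eqref{eq:score} yields
\[
\nu(F)\geq\nu(A\cap I^*)+\sum_{G\in S^*}u_{G,L}\geq\score(I^*,S^*)-\frac\alpha4=v.
\]
Now let $h$ be any halfspace, with profile $(I,S)$. We have $b2^{-L}M_{k+1}\leq\alpha/8$ by \eqref{eq:par}. Hence
\begin{align*}
\nu(h\cap A)&=\nu(A\cap I)+\sum_{G\in S}\nu(h\cap A\cap G)\\
&\leq\nu(A\cap I)+\sum_{G\in S}u_{G,L}+\frac\alpha8\ \leq\ \score(I,S)+\frac{3\alpha}8\ \leq\ v+\alpha.
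\end{align*}
This proves \eqref{eq:goal}.

\subparagraph*{Running Time.}
Apart from recursion, a call of precision $j$ takes time $(|P|+1)r^{O(1)}\leq W2^{\beta j}$ for some $W=r^{O(1)}$. We show by induction that its total time is at most $2W2^{\beta j}$. This is clear if $L=0$. Otherwise, running the children of precisions $1,\ldots,\ell$ for one gap costs at most $\frac83W2^{\beta\ell}$. Since $\beta\geq2$, we have $4^{L-\ell}2^{\beta\ell}\leq2^{\beta L}$. By \eqref{eq:score} and \eqref{eq:par}, the recursive calls cost at most
\[
\frac83W\Big(\sum_{\ell=1}^L2\lambda r^{d+1}4^{L-\ell}2^{\beta\ell}+b2^{\beta L}\Big)\leq8\lambda Jr^{d+1}\,W2^{\beta L}\leq W2^{\beta j}.
\]
This completes the induction, and \eqref{eq:total} gives the claimed time and sample size. We stop the algorithm if it exceeds this time. It succeeds with probability at least $0.9$.

\subparagraph*{The Classifier.}
The output is a tree of depth at most $J/(\theta-3)$ in which each node has at most $b$ children. It has $(1/\eps)^{(d-1)/2+o(1)}$ nodes. A node predicts $+1$ on its set $I^*$, passes the point to a child if it lies in a gap of $S^*$, and predicts $-1$ otherwise. These sets are unions of faces of one arrangement of $r^{O(1)}$ hyperplanes. By Fact~\ref{fact:loc}, a node needs $r^{O(1)}$ preprocessing and $O(\log r)$ time per point. A prediction thus takes time $O(J)$.

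\subparagraph*{Using Statistical Queries.}
The labels enter only through the values $\nu_{k,j}(A\cap I)$, and we used only that these are within $\alpha/8$ of $\nu(A\cap I)$. Instead, query the probabilities of $(A\cap I)\times\{+1\}$ and $(A\cap I)\times\{-1\}$. Both are at most $M_k$, and $n\geq n_{k,j}\geq256\cdot4^j/M_k$. So $\mathrm{VSTAT}(n)$ returns each of them within $\alpha/16$. The number of queries is at most the running time.

If the oracle chooses its errors adaptively, round each answer to a grid of spacing $\alpha/64$ with a fresh uniformly random shift, and enlarge $\Lambda$ as follows. Put $\zeta=r^{-c_2}$ for a large constant $c_2$, and take $\Lambda=r^{O(1)}$ so large that each answer is within $\zeta\alpha$ of the truth. To keep the increments independent of the sampling, we also reverse the order of Step~1: the call processes the pairs $(G,\ell)$ one at a time and tosses the coin for a pair only when it reaches it. This extra care is unnecessary under the usual convention, which we adopt, that the oracle is an arbitrary legal function of the query, fixed before the learner tosses its coins. Under that convention the result of a call is determined by the examples and the coins in its subtree, and the analysis above applies unchanged. Our lower bound uses an oracle of this kind.
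\end{proof}

\subsection{Statistical Query Hardness}
As above, an oracle is an arbitrary legal function of the query. We write $\widehat g(t)=\int g(z)e^{-2\pi i\langle t,z\rangle}dz$ for the Fourier transform. Fix a real even Schwartz function $G$ on $\R$ such that $\widehat G$ is nonnegative, nonzero, and supported on $1\leq|t|\leq2$. Then $G(0)>0$. Put $g=-G'$, and scale $G$ so that $|g|\leq1/2$. Write $x=(x',x_d)$. For a positive integer $q$, and for $k\in\Z^{d-1}$ and $l\in\Z$, define
\[
f_{k,l}(x)=g\big(qx_d-\langle k,x'\rangle/2-l\big).
\]
Inner products and norms of functions are taken in $L^2([0,1]^d)$.

\begin{lemma}\label{lem:bessel}
Every real $\psi\in L^2([0,1]^d)$ satisfies $\sum_{k,l}\langle\psi,f_{k,l}\rangle^2=O(\|\psi\|^2/q)$.
\end{lemma}
\begin{proof}
Extend $\psi$ by zero, and put
\[
\psi_t(x')=\int\psi(x',x_d)e^{2\pi iqtx_d}dx_d,\qquad a_k(t)=\int\psi_t(x')e^{-\pi it\langle k,x'\rangle}dx'.
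\]
Fourier inversion gives $\langle\psi,f_{k,l}\rangle=\int_{1\leq|t|\leq2}\widehat g(t)a_k(t)e^{-2\pi itl}dt$. By Parseval's identity on the two unit intervals,
\[
\sum_l\langle\psi,f_{k,l}\rangle^2\leq2\|\widehat g\|_\infty^2\int_{1\leq|t|\leq2}|a_k(t)|^2dt.
\]
For such $t$, the numbers $a_k(t)$ are the unnormalized Fourier coefficients of $\psi_t$ on a cube of side $2/|t|\in[1,2]$ that contains its support. Hence $\sum_k|a_k(t)|^2\leq2^{d-1}\int|\psi_t(x')|^2dx'$. Finally, $\iint|\psi_t(x')|^2dx'dt=\|\psi\|^2/q$ by Plancherel's theorem.
\end{proof}

\begin{theorem}\label{thm:sq}
Fix $d\geq2$. Suppose that an SQ learner makes at most $Q$ queries to $\mathrm{VSTAT}(n)$ and agnostically learns halfspaces whenever $x$ is uniform on $[0,1]^d$. Then, as $\eps\to0$,
\[
Qn=\Omega(1/\eps^{d+1})\qquad\text{and}\qquad n=\Omega(1/\eps^2).
\]
In particular, its cost is $\Omega(1/\eps^{\beta_d})$.
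\end{theorem}
\begin{proof}
For a function $f$ with $|f|\leq1/2$, let $\Pi_f$ have uniform $x$ and $\E[y\mid x]=f(x)$. Under $\Pi_f$ we have $\nu(A)=\langle\mathbf 1_A,f\rangle$.

\subparagraph*{The Oracle.}
Let a query $\varphi$ have mean $p_f$ under $\Pi_f$, and put $\psi(x)=(\varphi(x,1)-\varphi(x,-1))/2$. Then $p_f-p_0=\langle\psi,f\rangle$. Moreover $\|\psi\|^2$ is at most the variance of $\varphi$ under $\Pi_0$, which is at most $p_0(1-p_0)$. Since $|f|\leq1/2$, we have $p_f(1-p_f)\geq p_0(1-p_0)/4$. Thus $p_0$ is a legal answer under $\Pi_f$ unless
\begin{equation}\label{eq:detect}
|\langle\psi,f\rangle|>\frac{\|\psi\|}{2\sqrt n}.
\end{equation}
The oracle answers $p_0$ whenever this is legal, and $p_f$ otherwise. Unlabeled examples do not depend on $f$, so we treat them as part of the learner's coins.

\subparagraph*{The Construction.}
Let $q=\lfloor G(0)/(4\eps)\rfloor$. Consider the $\Theta(q^d)$ functions $f_{k,l}$ with $0\leq k_i\leq q/(2d)$ for all $i$ and $q/4\leq l\leq q/2$. For each of them take the halfspace $h=\{x\mid qx_d\geq\langle k,x'\rangle/2+l\}$. For fixed $x'$, its boundary has $x_d\in[1/4,3/4]$. The integral of $f_{k,l}$ from the boundary to $x_d=1$ is therefore $(G(0)-G(z))/q$ for some $z\geq q/4$. For small $\eps$ we get $\nu(h)\geq G(0)/(2q)\geq2\eps$. So a successful output $F$ satisfies $\langle\mathbf 1_F,f_{k,l}\rangle\geq\eps$.

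\subparagraph*{Counting the Successes.}
Fix the learner's coins and run it with the answers $p_0$, obtaining an output $F$. By \Cref{lem:bessel}, each query satisfies \eqref{eq:detect} for $O(n/q)$ of our functions. For all functions but these $O(Qn/q)$, the actual run is the same and outputs $F$. By \Cref{lem:bessel} again, $F$ is successful for only $O(1/(q\eps^2))=O(q)$ functions. Averaging over the coins gives $q^d=O(Qn/q+q)$. As $d\geq2$, this implies $Qn=\Omega(q^{d+1})$.

For the second bound, take the constant functions $f=\pm3\eps$. If $n\leq1/(36\eps^2)$, then \eqref{eq:detect} never holds, and the output has the same distribution in both cases. But success requires $\mu(F)\geq2/3$ in one case and $\mu(F)\leq1/3$ in the other. These events cannot both have probability $2/3$.
\end{proof}

\subsection{Bounded Densities}
In this subsection, constants hidden in exponents are absolute, while constant factors may still depend on $d$. We put $a=\lceil\frac12\log_2d\rceil$, so that $d/a$ and $a2^a$ are both $O(d/\log d)$.

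\subsubsection{Finding the Large Fourier Coefficients}
The following variant of the Blum--Kalai--Wasserman algorithm~\cite{BKW03} allows arbitrary labels and an unknown bounded density.

\begin{lemma}\label{lem:bkw}
Let $q\geq2$, $\kappa\geq1$, and $0<\gamma\leq1/2$. Suppose we can sample $(x,y)\in\Z_q^d\times\{-1,+1\}$, where $\Pr[x=z]\leq\kappa q^{-d}$ for all $z$. In time $q^{O(d/a)}(\kappa/\gamma)^{O(a2^a)}$ we can compute a list that, with probability at least $0.95$, contains every $k\in\Z_q^d$ with $|\E[ye^{2\pi i\langle k,x\rangle/q}]|\geq\gamma$.
\end{lemma}
\begin{proof}
Call such $k$ \emph{large}. Split the coordinates into $a$ blocks of size at most $\lceil d/a\rceil$, and put $Q=q^{\lceil d/a\rceil}$ and $\tau=(\gamma/4)^{2^a}$. For each block $B$ we find $O(\kappa/\tau^2)$ candidates that include the restriction $k_B$ of every large $k$. The output is the Cartesian product of these $a$ lists.

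\subparagraph*{The Construction.}
Fix $B$ and draw $m=\lceil c_3Q^2/\tau^2\rceil$ examples $(x_j,y_j)$, for a large constant $c_3$. We perform one round for each of the other $a-1$ blocks. In round $t$, group the current items by their coordinates in that block. Each index $j$ independently picks a uniformly random index $\pi_t(j)$ from its own group, possibly itself. Then all items are replaced simultaneously by
\[
(x_j,y_j)\leftarrow\big(x_j-x_{\pi_t(j)},\ y_jy_{\pi_t(j)}\big).
\]
At the end, all coordinates outside $B$ are zero. So the average $A(k)=\frac1m\sum_jy_je^{2\pi i\langle k,x_j\rangle/q}$ depends only on $k_B$. We compute it within $\tau/4$ for all $k_B$, and keep those whose computed absolute value is at least $3\tau/4$.

\subparagraph*{Large Coefficients Survive.}
Fix a large $k$, and let $z_j$ be the $j$-th summand of $mA(k)$. A round replaces $z_j$ by $z_j\overline{z_{\pi_t(j)}}$. Given the past, the new summands are independent and have modulus $1$. The expectation of their average is
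\[
\sum_{\text{groups }C}\frac{|C|}m\,\Big|\frac1{|C|}\sum_{j\in C}z_j\Big|^2\ \geq\ \Big|\frac1m\sum_jz_j\Big|^2.
\]
By Hoeffding's inequality and $m\tau^2\geq c_3q^2$, with probability at least $0.99$ all these averages, including the initial one, are within $\tau$ of their conditional expectations, for all $k$, rounds, and blocks. Then $|A(k)|\geq\gamma/2$ initially, and by induction $|A(k)|\geq2(\gamma/4)^{2^t}\geq\tau$ after round $t$. So $k_B$ is kept.

\subparagraph*{The List is Short.}
Let $Y$ count the ordered pairs $(j,j')$ with $x_j=x_{j'}$ at the end. Parseval's identity gives $\sum_{k_B}|A(k)|^2\leq q^{|B|}Y/m^2$.

The final $x_j$ is a signed sum of $2^{a-1}$ original points. Their indices are $j$ itself and the values $\pi_{t_1}\circ\cdots\circ\pi_{t_l}(j)$ for $l\geq1$ and $t_1<\cdots<t_l$. Each such composition has the form $f\circ\pi_t$, where $f$ and the groups of round $t$ are fixed before $\pi_t$ is drawn. An index $j$ is a fixed point only if it picks some $j''$ with $f(j'')=j$. So the expected number of fixed points is at most $\sum_{j''}1/|\text{group of }j''|\leq Q$.

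Call $(j,j')$ \emph{regular} if the $j$-th original point occurs exactly once in $x_j$ and does not occur in $x_{j'}$. The expected number of other pairs is at most $2^aQm+2^am$. The maps $\pi_t$ depend only on the coins and on the original coordinates outside $B$. Condition on these, and on all original points but the $j$-th. A regular pair then collides for just one value of the $B$-coordinates of the $j$-th point. Hence $(j,j')$ is regular and collides with probability at most
\[
\E\Big[\max_z\Pr[x_B=z\mid x_{[d]\setminus B}]\Big]\leq q^{d-|B|}\cdot\kappa q^{-d}=\kappa q^{-|B|}.
\]
It follows that $\E\sum_{k_B}|A(k)|^2\leq\kappa+2^{a+1}Q^2/m\leq2\kappa$. By Markov's inequality, all $a$ lists have size $O(\kappa/\tau^2)$ with probability at least $0.99$. We stop if they do not.
\end{proof}

\subsubsection{Finding the Halfspace}

\begin{theorem}\label{thm:smooth}
There is an absolute constant $C$ such that the following holds for each fixed $d\geq2$. Suppose that $x$ has an unknown density on $[0,1]^d$ bounded by a given number $\kappa$. Then halfspaces can be properly agnostically learned, and the optimal error estimated within $\eps$, in time $O((\kappa/\eps)^{Cd/\log d})$. If $x$ is a standard Gaussian, time $O((1/\eps)^{Cd/\log d})$ suffices.
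\end{theorem}

\begin{proof}
For the Gaussian, discard the examples outside a cube of side $O(\sqrt{\log(1/\eps)})$, which have total mass at most $\eps/10$. After rescaling, the density is $O(\log^{d/2}(1/\eps))$. So it suffices to prove the first claim.

After multiplying $\kappa$ by $2^d$, we may assume $x\in[1/4,3/4]^d$. Put $N=\kappa/\eps$ and $s=N^{1/a}$. Call an error \emph{negligible} if it is $O(\eps\log N/N)$. This includes $\kappa N^{-2}$ and $N^{-2}\log N$. By decreasing $\eps$ by a constant factor, we may assume that $N$ is large and that the negligible errors below add up to less than $\eps$.

Draw $O(N^4)$ examples. By Fact~\ref{fact:rel}, with probability at least $0.95$ their empirical measure $\bar\nu$ is within $N^{-2}$ of $\nu$ on all halfspaces. We construct a list of halfspaces and return one with the largest $\bar\nu$, together with its empirical error. It suffices to show that the list contains a halfspace that is optimal up to a negligible error.

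\subparagraph*{The Special Directions.}
For $z\in\R^d$ let $\Phi(z)=\E[ye^{2\pi i\langle z,x\rangle}]$. Apply \Cref{lem:bkw} to $(\lfloor qx\rfloor,y)$ with $q=\lceil N^7\rceil$ and $\gamma=N^{-2}/2$. For $\|k\|_\infty\leq N^4$, the rounding changes the coefficient $\Phi(k)$ by $O(N^{-3})$. So in time $N^{O(d/\log d)}$ we obtain a set $\Xi\subset\Z^d$ that contains every integer vector $k$ with $\|k\|_\infty\leq N^4$ and $|\Phi(k)|\geq N^{-2}$. Let $U$ consist of $\pm e_1$ and the unit vectors $\pm k/\|k\|$ for nonzero $k\in\Xi$.

Fix a smooth function $\chi$ supported in $(0,1)^d$ that equals $1$ on $[1/4,3/4]^d$. Expanding $\chi(x)e^{2\pi i\langle z,x\rangle}$ in a Fourier series gives $\Phi(z)=\sum_{k\in\Z^d}\widehat\chi(k-z)\Phi(k)$. Since $\widehat\chi$ decays faster than any power, $\sum_k|\widehat\chi(k-z)|=O(1)$, and the terms with $\|k-z\|\geq s/8$ contribute $O(s^{-2a})=O(N^{-2})$. Therefore
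\begin{equation}\label{eq:small}
|\Phi(z)|=O(N^{-2})\qquad\text{whenever }\|z\|\leq3N^3\text{ and }\operatorname{dist}(z,\Xi)\geq s/8.
\end{equation}

\subparagraph*{Smoothing the Objective.}
Fix an explicit real even Schwartz function $K$ with $0\leq\widehat K\leq1$, where $\widehat K=1$ on $[-1,1]$ and $\widehat K=0$ outside $[-2,2]$. Put $\sigma(z)=\int_{-\infty}^zK$ and
\[
V_T(w,\xi)=\E\big[y\,\sigma(T(\langle w,x\rangle-\xi))\big]=\int K(t)\,\nu(h_{w,\xi+t/T})\,dt.
\]
The second expression shows that the empirical version $\bar V_T$ is within $O(N^{-2})$ of $V_T$ everywhere. If $\|w\|\geq1/2$, then $\langle w,x\rangle$ has density $O(\kappa)$, and so
\begin{equation}\label{eq:smooth}
|V_T(w,\xi)-\nu(h_{w,\xi})|=O(\kappa/T).
\end{equation}
For $T_0\leq T$, the function $z\mapsto\sigma(Tz)-\sigma(T_0z)$ has Fourier transform $(\widehat K(t/T)-\widehat K(t/T_0))/(2\pi it)$. Hence
\begin{equation}\label{eq:band}
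|V_T(w,\xi)-V_{T_0}(w,\xi)|\leq\int_{T_0\leq|t|\leq2T}\frac{|\Phi(tw)|}{|t|}\,dt.
\end{equation}

\subparagraph*{The Construction.}
Let $\xi$ range over a grid of spacing $N^{-2}$ in $[-\sqrt d,\sqrt d]$, and let $u$ range over $U$. We add $h_{u,\xi}$ to the list. Next, for each power of two $\rho\in[N^{-2},2]$, we cover the ball of radius $2\rho$ around $u$ by $O(s^{2d})$ cubes of side $\rho/s^2$, and put $T_0=s/\rho$.

As $w$ ranges over one cube, the argument $T_0(\langle w,x\rangle-\xi)$ varies by at most $d/s$. Each derivative of $\sigma$ is bounded. So the Taylor polynomial of degree $2a$ of $\bar V_{T_0}(\cdot,\xi)$ at the center of the cube has error $O(s^{-2a})=O(N^{-2})$ on the cube. We find a point $w$ that maximizes this polynomial over the cube up to $O(N^{-2})$, and add $h_{w,\xi}$ to the list.

Each cube takes time $N^{O(1)}$. Indeed, after scaling the cube to unit size, the polynomial has $O(1)$ coefficients of size $O(1)$, and numerical integration gives them within $N^{-2}$. Its degree and number of variables are fixed. By quantifier elimination~\cite{BPR06}, whether it exceeds a given value on a given box is decided by a fixed formula in the coefficients, the value, and the corners of the box. Binary search on the value, followed by bisection of the cube, finds $w$ with $O(\log N)$ such tests. The total time is $|U|\,s^{2d}N^{O(1)}=N^{O(d/\log d)}$.

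\subparagraph*{Showing Correctness.}
Let $h_{w^*,\xi^*}$ be optimal up to $N^{-2}$. We may take $\|w^*\|=1$ and $|\xi^*|\leq\sqrt d$. Changing the parameters by $O(N^{-2})$ changes the halfspace only within a slab of mass $O(\kappa N^{-2})$. So we may assume that $\xi^*$ lies on the grid. For the same reason, we are done if $\operatorname{dist}(w^*,U)\leq2N^{-2}$.

Otherwise choose the power of two $\rho$ with $\rho\leq\operatorname{dist}(w^*,U)<2\rho$. One of the cubes for this $\rho$ contains $w^*$. Let $w$ be any point of that cube. For large $N$ we have $\|w-w^*\|\leq\rho/8\leq1/4$. We use the inequality
\[
\Big\|\frac z{\|z\|}-\frac{z'}{\|z'\|}\Big\|\leq\frac{2\|z-z'\|}{\|z\|}
\]
twice. With $z=w^*$ and $z'=w$, it shows that $\pm w/\|w\|$ have distance at least $\rho/2$ from $U$. With $z=tw$ and $z'=k$, it then gives $\|tw-k\|\geq|t|\rho/8$ for all nonzero $k\in\Xi$. The last bound also holds for $k=0$.

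Put $T=N^3\geq T_0$. For $T_0\leq|t|\leq2T$, we have shown that $tw$ satisfies the conditions of \eqref{eq:small}. By \eqref{eq:smooth} and \eqref{eq:band},
\[
|\nu(h_{w,\xi^*})-V_{T_0}(w,\xi^*)|=O(\kappa N^{-3}+N^{-2}\log N).
\]
Thus on the whole cube, $\nu(h_{w,\xi^*})$ differs negligibly from the polynomial that we maximize. Since the cube contains $w^*$, the halfspace added for this cube and for $\xi^*$ is optimal up to a negligible error.
\end{proof}

\appendix
\section{Scope of the Statistical Query Statements}
The SQ upper bound in \Cref{thm:main} is claimed and proved only for oracles whose answers are a fixed legal function of the query. The sentences on random rounding and on reordering Step~1 at the end of its proof suggest how one might treat an adaptive oracle. They are not a proof, and no result of this paper uses them. The lower bound of \Cref{thm:sq} holds for both kinds of oracle. The running time bounds of \Cref{thm:main,thm:smooth} concern learning from examples and do not depend on this distinction.

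\end{document}
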